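\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\Mbar}{\overline{M}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{Effective Divisors on Symmetric Quotients of $\Mbar_{0,n}$\\ and Vanishing Profiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The quotient $\Mbar_{0,n}/S_{n-m}$ parametrizes stable rational curves with $m$ labeled and $n-m$ unlabeled marks. Its effective cone is generated by boundary divisors when $m=0$, by Keel and McKernan, and when $m=1,2$, by Rulla. We prove the same for $m=3$ and every $n$, in any characteristic. For $n\geq 6$ this completes the classification, since the statement fails for every $m\geq 4$. The proof rests on a recursion for the vanishing orders of a symmetric polynomial along partial diagonals, and it gives the sharp asymptotic bound on those orders. The same recursion shows that every $S_{n-3}$-invariant F-nef divisor is an effective combination of boundary divisors.
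\end{abstract}

\section{Introduction}

The boundary divisors of the moduli space $\Mbar_{0,n}$ of stable $n$-pointed rational curves generate its Picard group, and Fulton asked whether they also generate its cone of effective divisors. Keel and Vermeire \cite{Ver} showed that they do not for $n\geq 6$. Many other extremal divisors have since been found \cite{CT,Opie}, and for $n\geq 10$ the pseudoeffective cone is not even polyhedral \cite{CLTU}.

The situation is simpler for divisors with many symmetries. Let $S_{n-m}$ permute the last $n-m$ marks. Keel and McKernan \cite{KM} proved that the effective cone of $\Mbar_{0,n}/S_n$ is generated by boundary divisors, and Rulla \cite{Rulla} extended this to $\Mbar_{0,n}/S_{n-m}$ for $m=1,2$. At $m=4$ the divisor of Keel and Vermeire appears. To our knowledge, the case $m=3$ has remained open for general $n$. We settle it as a consequence of a statement about polynomials. Throughout, $K$ is an algebraically closed field of any characteristic, and divisor classes have rational coefficients.

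\begin{thm}\label{thm:main-1}
Let $n\geq 6$ and $0\leq m\leq n$. The effective cone of $\Mbar_{0,n}/S_{n-m}$ is generated by the images of the boundary divisors if and only if $m\leq 3$.
\end{thm}

\begin{thm}\label{thm:main-2}
Let $d\geq 2$, let $\Sigma\subset K$ be finite, and let $P\in K[x_1,\ldots,x_d]$ be a nonzero symmetric polynomial of degree at most $e$ in each variable. Write $a_s(p)$ for its order of vanishing along $\{x_1=\cdots=x_s=p\}$ and $b_s$ for its order of vanishing along $\{x_1=\cdots=x_s\}$. Then there are nonnegative rational numbers $w$ and $\alpha_p$, for $p\in\Sigma$, such that
\begin{equation}\label{eq:main}
\begin{gathered}
a_s(p)\leq \alpha_p s+w\binom s2\quad(1\leq s\leq d),\qquad b_s\leq w\binom s2\quad (2\leq s\leq d),\\
(d-1)w+\sum_{p\in\Sigma}\alpha_p\leq e.
\end{gathered}
\end{equation}
\end{thm}

\begin{thm}\label{thm:main-3}
Let $n\geq 5$. Every $S_{n-3}$-invariant F-nef divisor class on $\Mbar_{0,n}$ is a nonnegative combination of boundary divisors.
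\end{thm}

Theorem \ref{thm:main-2} says that the product
\begin{equation}\label{eq:laughlin}
\prod_{i<j}(x_i-x_j)^{w}\ \prod_{p\in\Sigma}\prod_{i}(x_i-p)^{\alpha_p}
\end{equation}
has no larger degree than $P$, and vanishes at least as much along each of the loci in question. These products are familiar as Laughlin's wave functions with quasi-holes \cite{Laughlin}. A suitable power of \eqref{eq:laughlin} is itself a symmetric polynomial. Hence, up to a common multiple, \eqref{eq:main} decides exactly which lower bounds on the vanishing orders can be met in a given degree. The points of $\Sigma$ are arbitrary in number and position. The positive half of Theorem \ref{thm:main-1} is the case $|\Sigma|=3$.

Theorem \ref{thm:main-3} concerns a question of Gibney, Keel and Morrison \cite[Question 0.13]{GKM}, who asked whether every F-nef class is a nonnegative combination of boundary divisors. Without symmetry, the answer is yes for $n\leq 8$ \cite{FM} and no for $n\geq 12$ \cite{Pixton}. We make no claim about nefness: for large $n$ an F-nef class need not be nef \cite{Alexeev}. Nor do we determine the effective cone when $m\geq 4$.

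The method of restricting a divisor to the boundary and testing it on curves there is the one used in \cite{KM,Rulla}. We restrict only to the divisors on which one unlabeled mark meets a labeled mark. This lowers $d$ by one and keeps $\Sigma$ fixed, so the whole theorem is available for the restriction. We encode the resulting recursion in the notion of an \emph{admissible profile}. The main step is to choose the exponent $w$ optimally, and to show that the inequalities of \eqref{eq:main} which then become equalities are enough to carry the induction.

Section \ref{sec:bg} contains the geometric and combinatorial background. In Section \ref{sec:poly} we translate invariant divisors into polynomials. Section \ref{sec:rec} establishes the recursion, both for polynomials and for F-nef classes. In Section \ref{sec:bounds} we solve the recursion and prove the three theorems.

\section{Background}\label{sec:bg}

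\subsection{Geometry}

We fix notation and recall some standard facts, for which we refer to \cite{Kapranov,Keel,KM}. We write $[d]=\{1,\ldots,d\}$.

\subsubsection{Boundary divisors, F-curves and Kapranov's basis}\label{sec:kap}

For a set $I$ of marks with $2\leq |I|\leq n-2$, the \textbf{boundary divisor} $\delta_I=\delta_{I^c}$ is the locus of curves with a node separating $I$ from $I^c$. These divisors cross normally and generate the Picard group. Two of them meet if and only if a side of one contains a side of the other. We call a class an \textbf{effective boundary} if it is a nonnegative combination of the $\delta_I$.

The \textbf{F-curves} are the one-dimensional boundary strata, and a class is \textbf{F-nef} if it has nonnegative degree on all of them. This property is preserved by pullback along forgetful morphisms, and along the morphisms that attach a fixed pointed curve at a mark. A fiber of $\Mbar_{0,n+1}\to\Mbar_{0,n}$ is numerically a sum of F-curves, as one sees over a zero-dimensional stratum.

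Single out a mark $\infty$, and let $V$ be the set of the other $n-1$ marks. Kapranov's birational morphism $\Mbar_{0,n}\to\bP(K^V/K)$ records the positions of the marks of $V$ on the affine line, up to translation and scaling. Let $\psi$ be the pullback of the hyperplane class. Then $\psi$ and the $\delta_I$ with $I\subset V$ and $3\leq |I|\leq n-2$ form a basis of the Picard group. Suppose that a hypersurface of degree $g$ has multiplicity $\mu_I$ along the subspace on which the coordinates indexed by $I$ agree. Its strict transform has class
\begin{equation}\label{eq:kap}
g\psi-\sum_{3\leq |I|\leq n-2}\mu_I\delta_I.
\end{equation}
In particular, for a pair $E\subset V$ we have $\delta_E=\psi-\sum_{I\supsetneq E}\delta_I$.

\subsubsection{Fibers of the forgetful morphism}\label{sec:fibers}

Let $\Sigma\subset\bA^1\subset\bP^1$ be a finite set with $|\Sigma|\geq 3$, and let $d\geq 1$.

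\begin{defi}
We write $Y_{\Sigma,d}$ for the fiber of the forgetful morphism $\Mbar_{0,\Sigma\sqcup[d]}\to\Mbar_{0,\Sigma}$ over the smooth pointed curve $(\bP^1,\Sigma)$.
\end{defi}

This is a smooth projective variety with an action of $S_d$. When $|\Sigma|=3$, it is $\Mbar_{0,d+3}$ itself. The positions $x_1,\ldots,x_d$ of the marks of $[d]$ define a birational morphism
\[
\rho:Y_{\Sigma,d}\to(\bP^1)^d,
\]
which is an isomorphism over the tuples of distinct points outside $\Sigma$. The rest of $Y_{\Sigma,d}$ is the union of the boundary divisors that have a side with at most one mark from $\Sigma$. They are
\[
\delta_{p,J}:=\delta_{\{p\}\cup J}\quad(p\in\Sigma,\ \emptyset\neq J\subseteq[d]),\qquad\qquad \delta_J\quad(J\subseteq[d],\ |J|\geq 2).
\]

Near a general point of $\delta_{p,J}$ we have $x_i=p+t\xi_i$ for $i\in J$, where $t$ is a local equation of $\delta_{p,J}$. Moreover $t$, the ratios of the $\xi_i$ to one of them, and the remaining $x_i$ form local coordinates. Thus the order of a polynomial along $\delta_{p,J}$ is its order of vanishing along $\{x_i=p \text{ for all } i\in J\}$. In the same way, its order along $\delta_J$ is its order of vanishing along the diagonal on which the $x_i$ with $i\in J$ agree.

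\subsection{Combinatorics}

In this subsection $\Sigma$ is any finite set with $|\Sigma|\geq 3$.

\subsubsection{Profiles and weightings}

\begin{defi}
A \textbf{profile} of length $d$ on $\Sigma$ is a collection $\ba=(e;\,a_s(p))$ of rational numbers, where $p\in\Sigma$ and $s\in[d]$. We set $a_0(p)=0$. A \textbf{quadratic bound} for $\ba$ consists of rational numbers $w$ and $\alpha_p$, of any sign, such that
\[
a_s(p)\leq\alpha_p s+w\binom s2\ \text{ for all $p$ and $s$},\qquad (d-1)w+\sum_p\alpha_p\leq e.
\]
\end{defi}

\begin{defi}
A \textbf{weighting} $\pi$ assigns to each $p\in\Sigma$ a probability distribution $\pi_p$ on $[d]$. We write $\bE_p[f(s)]=\sum_s\pi_p(s)f(s)$. The \textbf{excess} of $\pi$ is $\sum_p\bE_p[s-1]$.
\end{defi}

\begin{lemma}\label{lem:dual}
If $\ba$ has a quadratic bound and $\pi$ has excess $2d-2$, then
\[
\sum_{p\in\Sigma}\bE_p\left[\frac{a_s(p)}{s}\right]\leq e.
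\]
\end{lemma}

\begin{proof}
Since $a_s(p)/s\leq\alpha_p+w(s-1)/2$, the left side is at most $\sum_p\alpha_p+(d-1)w$.
\end{proof}

\subsubsection{Optimal exponents}

Let $\ba$ be a profile of length $d\geq 2$. For a real number $v$, put
\[
\alpha_p(v)=\max_{s\in[d]}\left(\frac{a_s(p)}s-v\,\frac{s-1}2\right),\qquad \Phi(v)=(d-1)v+\sum_p\alpha_p(v).
\]
The function $\Phi$ is convex and piecewise linear, with rational breakpoints. Its slope is $d-1>0$ for $v\gg0$, and $(d-1)(1-|\Sigma|/2)<0$ for $v\ll0$. It therefore has a largest minimizer, which is rational.

\begin{defi}\label{def:optimal}
The \textbf{optimal exponents} of $\ba$ are the largest minimizer $w$ of $\Phi$ and the numbers $\alpha_p=\alpha_p(w)$. The \textbf{slacks} and the \textbf{contact sets} of $\ba$ are
\[
c_s(p)=\alpha_p s+w\binom s2-a_s(p),\qquad Z_p=\{s\in[d]: c_s(p)=0\}.
\]
\end{defi}

By construction $c_s(p)\geq0$ and $Z_p\neq\emptyset$. The optimal exponents form a quadratic bound if and only if $\Phi(w)\leq e$.

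\begin{lemma}\label{lem:contact}
We have
\[
\sum_p(\min Z_p-1)<2d-2\leq\sum_p(\max Z_p-1).
\]
\end{lemma}

\begin{proof}
The right derivative of $\Phi$ at $w$ is $d-1-\frac12\sum_p(\min Z_p-1)$, and it is positive because $w$ is the largest minimizer. The left derivative is $d-1-\frac12\sum_p(\max Z_p-1)$, and it is at most zero.
\end{proof}

\section{Invariant divisors and symmetric polynomials}\label{sec:poly}

In this section we show that a quadratic bound gives an effective boundary expression. On $Y=Y_{\Sigma,d}$, let $h_i$ be the pullback of the class of a point from the $i$-th factor of $(\bP^1)^d$, and set
\[
h=\sum_ih_i,\qquad \Delta_{p,s}=\sum_{|J|=s}\delta_{p,J},\qquad\Delta_s=\sum_{|J|=s}\delta_J.
\]
Pulling back the divisors $\{x_i=p\}$ and $\{x_i=x_j\}$ along $\rho$ gives
\begin{equation}\label{eq:hi}
h_i=\sum_{J\ni i}\delta_{p,J},\qquad h_i+h_j=\sum_{J\ni i,j}\Big(\delta_J+\sum_p\delta_{p,J}\Big).
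\end{equation}
Summing over $i$, and over pairs $i<j$, we obtain
\begin{equation}\label{eq:rel}
h=\sum_s s\,\Delta_{p,s}\ \text{ for each $p$},\qquad (d-1)h=\sum_{s\geq2}\binom s2\Big(\Delta_s+\sum_p\Delta_{p,s}\Big).
\end{equation}

\begin{defi}
For a profile $\ba$ of length $d$ on $\Sigma$ and rational numbers $\bb=(b_2,\ldots,b_d)$, we define
\[
D(\ba,\bb)=eh-\sum_{p,s}a_s(p)\Delta_{p,s}-\sum_{s\geq2} b_s\Delta_s.
\]
The \textbf{vanishing profile} of a nonzero symmetric polynomial of degree at most $e$ in each variable consists of $e$ and the orders $a_s(p)$ of Theorem \ref{thm:main-2}.
\end{defi}

\begin{lemma}\label{lem:class}
Let $Z$ be an $S_d$-invariant effective divisor on $Y$ with no boundary components. Then $2[Z]=D(\ba,\bb)$, where $\ba$ is the vanishing profile of a nonzero symmetric polynomial and $\bb$ lists its orders along the diagonals.
\end{lemma}

\begin{proof}
The invariant divisor $\rho_*Z$ is cut out by a section of $\mathcal O(e_0,\ldots,e_0)$ for some $e_0$, and $S_d$ preserves this section up to sign. Its square $P$ is a symmetric polynomial of degree at most $e=2e_0$ in each variable. By Section \ref{sec:fibers}, the section $\rho^*P$ of $\mathcal O(eh)$ has divisor $2Z+\sum a_s(p)\Delta_{p,s}+\sum b_s\Delta_s$.
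\end{proof}

\begin{prop}\label{prop:criterion}
If $\ba$ has a quadratic bound with $b_s\leq w\binom s2$ for $2\leq s\leq d$, then $D(\ba,\bb)$ is a nonnegative combination of the $\Delta_{p,s}$ and the $\Delta_s$.
\end{prop}

\begin{proof}
Let $\eta=e-(d-1)w-\sum_p\alpha_p\geq0$. By \eqref{eq:rel},
\[
D(\ba,\bb)=\eta h+\sum_{p,s}\left(\alpha_ps+w\binom s2-a_s(p)\right)\Delta_{p,s}+\sum_{s\geq2}\left(w\binom s2-b_s\right)\Delta_s.
\]
All the coefficients are nonnegative, and $h=\sum_s s\,\Delta_{p,s}$.
\end{proof}

\section{Restriction to the boundary and admissible profiles}\label{sec:rec}

In this section we show that effective divisors and F-nef classes satisfy a common recursion.

\begin{defi}\label{def:adm}
A profile $\ba$ of length $d$ is \textbf{admissible} if the following two conditions hold.
\begin{enumerate}
\item[(A1)] For every $q\in\Sigma$,
\[
a_d(q)-a_{d-1}(q)+\sum_{p\neq q}a_1(p)\leq e.
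\]
\item[(A2)] If $d\geq2$, then for every $p\in\Sigma$ there is an admissible profile $\ba'$ of length $d-1$, with the same $e$, such that for all $s\in[d-1]$,
\[
a'_s(p)\geq a_{s+1}(p)-a_1(p),\qquad a'_s(q)\geq a_s(q)\quad(q\neq p).
\]
\end{enumerate}
\end{defi}

\begin{lemma}\label{lem:poly}
The vanishing profile of a nonzero symmetric polynomial $P$ is admissible.
\end{lemma}

\begin{proof}
We use induction on $d$. For (A1), expand
\[
P=\sum_\beta P_\beta(x_d)\prod_{i<d}(x_i-q)^{\beta_i},
\]
and choose $\beta$ with $P_\beta\neq0$ and $\sum_i\beta_i=a_{d-1}(q)$. The one-variable polynomial $P_\beta$ has degree at most $e$. It vanishes to order at least $a_d(q)-a_{d-1}(q)$ at $q$. At each $p\neq q$ it vanishes to order at least $a_1(p)$, since $(x_d-p)^{a_1(p)}$ divides $P$. Counting its roots gives (A1).

For (A2), expand $P$ in powers of $x_d-p$, and let $Q(x_1,\ldots,x_{d-1})$ be the coefficient of the lowest power $(x_d-p)^{a_1(p)}$. Then $Q$ is nonzero, symmetric, and of degree at most $e$ in each variable. By symmetry, $P$ lies in the ideal $(x_1-p,\ldots,x_s-p,x_d-p)^{a_{s+1}(p)}$. Hence $Q$ has order at least $a_{s+1}(p)-a_1(p)$ along $\{x_1=\cdots=x_s=p\}$. For $s\leq d-1$, the ideal $(x_1-q,\ldots,x_s-q)^{a_s(q)}$ contains $P$ and its generators do not involve $x_d$, so it contains $Q$. We take $\ba'$ to be the vanishing profile of $Q$.
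\end{proof}

\begin{example}
Let $P=x_1x_2+x_1x_3+x_2x_3$, with $e=1$ and $0\in\Sigma$. Its orders at $0$ are $(a_1,a_2,a_3)=(0,1,2)$, and $a_1(p)=0$ for all $p$. Thus (A1) is an equality for $q=0$. Setting $x_3=0$ gives $Q=x_1x_2$, whose orders at $0$ are $(1,2)$, as (A2) requires.
\end{example}

\begin{lemma}\label{lem:fnef}
If $D(\ba,\bb)$ is the restriction to $Y_{\Sigma,d}$ of an F-nef class on $\Mbar_{0,\Sigma\sqcup[d]}$, then $\ba$ is admissible.
\end{lemma}

\begin{proof}
We use induction on $d$. The curve $Y_{\Sigma,1}$ is a fiber of a morphism forgetting one mark, so it is numerically a sum of F-curves. The degree of $D(\ba,\bb)$ on it is $e-\sum_pa_1(p)$. This proves the case $d=1$.

Let $d\geq2$ and $q\in\Sigma$. Attach at $q$ a fixed smooth tail carrying the marks $q,1,\ldots,d-1$, and let the mark $d$ move along $\bP^1$. The resulting curve $C\subset Y_{\Sigma,d}$ is the image of $Y_{\Sigma,1}$ under an attaching morphism, so it is also numerically a sum of F-curves. We have $h_d\cdot C=1$ and $h_i\cdot C=0$ for $i<d$. The only boundary divisors that meet $C$ are $\delta_{q,[d-1]}$, $\delta_{q,[d]}$, and $\delta_{p,\{d\}}$ for $p\neq q$. By the first relation in \eqref{eq:hi}, their degrees on $C$ are $-1$, $1$ and $1$. Therefore
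\[
0\leq D(\ba,\bb)\cdot C=e+a_{d-1}(q)-a_d(q)-\sum_{p\neq q}a_1(p),
\]
which is (A1).

For (A2), restrict to $\delta_{p,\{d\}}\cong Y_{\Sigma,d-1}$. For nonempty $J\subseteq[d-1]$, the divisor $\delta_{p,J\cup\{d\}}$ restricts to $\delta_{p,J}$. The divisors $\delta_J$ and $\delta_{q,J}$ with $q\neq p$ restrict to the divisors of the same name. All other boundary divisors, apart from $\delta_{p,\{d\}}$ itself, are disjoint from it. Since $h_d$ restricts to zero, \eqref{eq:hi} shows that $\delta_{p,\{d\}}$ restricts to $-\sum_J\delta_{p,J}$. Hence the restriction of $D(\ba,\bb)$ is $D(\ba',(b_2,\ldots,b_{d-1}))$, where $\ba'$ has the same $e$ and
\[
a'_s(p)=a_{s+1}(p)-a_1(p),\qquad a'_s(q)=a_s(q)\quad(q\neq p).
\]
This class comes from an F-nef class on $\Mbar_{0,\Sigma\sqcup[d-1]}$, obtained by pulling back along an attaching morphism. So $\ba'$ is admissible by induction.
\end{proof}

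\section{Admissible profiles and quadratic bounds}\label{sec:bounds}

In this section we solve the recursion of Definition \ref{def:adm}.

\begin{thm}\label{thm:bound}
Every admissible profile has a quadratic bound. If its length is at least $2$, then its optimal exponents form one.
\end{thm}

\begin{proof}
We use induction on $d$. For $d=1$, take $w=0$ and $\alpha_p=a_1(p)$, and apply (A1). Now let $d\geq2$, use the notation of Definition \ref{def:optimal}, and suppose for a contradiction that
\[
\epsilon:=(d-1)w+\sum_p\alpha_p-e>0.
\]

We first rewrite admissibility in terms of the slacks. We have $a_1(p)=\alpha_p-c_1(p)$ and $a_d(q)-a_{d-1}(q)=\alpha_q+(d-1)w-c_d(q)+c_{d-1}(q)$. So (A1) gives
\begin{equation}\label{eq:top}
c_{d-1}(q)+\epsilon\leq\sum_{p\neq q}c_1(p)\qquad\text{whenever } d\in Z_q.
\end{equation}
Next, fix $p\in\Sigma$. Let $\pi$ be a weighting of excess $2d-3$ such that $\pi_p$ is supported on $\{2,\ldots,d\}$ and every other $\pi_q$ is supported on $[d-1]$. Shifting $\pi_p$ down by one gives a weighting on $[d-1]$ of excess $2(d-1)-2$. The profile $\ba'$ of (A2) has a quadratic bound by induction, so Lemma \ref{lem:dual} yields
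\[
\bE_p\left[\frac{a_s(p)-a_1(p)}{s-1}\right]+\sum_{q\neq p}\bE_q\left[\frac{a_s(q)}s\right]\leq e.
\]
The two kinds of terms are
\[
\frac{a_s(p)-a_1(p)}{s-1}=\alpha_p+w\,\frac s2+\frac{c_1(p)-c_s(p)}{s-1},\qquad \frac{a_s(q)}s=\alpha_q+w\,\frac{s-1}2-\frac{c_s(q)}s.
\]
The coefficient of $w$ in the sum is $\frac12\big((2d-3)+1\big)=d-1$. We obtain
\begin{equation}\label{eq:res}
\epsilon+\bE_p\left[\frac{c_1(p)-c_s(p)}{s-1}\right]\leq\sum_{q\neq p}\bE_q\left[\frac{c_s(q)}s\right].
\end{equation}

We now choose contact points. Start from the choice $\min Z_p$ at every $p$, and replace these by $\max Z_p$ one point at a time. By Lemma \ref{lem:contact}, at some point $o\in\Sigma$ the excess passes from less than $2d-2$ to at least $2d-2$. This gives numbers $s_p\in Z_p$ for $p\neq o$ and an integer $k$ such that
\begin{equation}\label{eq:k}
(k-1)+\sum_{p\neq o}(s_p-1)=2d-2,\qquad i:=\min Z_o<k\leq\max Z_o.
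\end{equation}
Note that $c_1(p)=0$ if $s_p=1$. Since $2\leq k\leq d$, the sum over $p\neq o$ in \eqref{eq:k} lies between $d-1$ and $2d-3$. Choose $r\neq o$ with $s_r$ as large as possible. Then $s_r\geq2$, and $s_p\leq d-1$ for all $p\neq o,r$.

In each use of \eqref{eq:res} below, a distribution $\pi_q$ that is not specified is the point mass at $s_q$. For $q\neq p$ such a distribution contributes nothing to the right side.

\medskip
\textbf{Case 1.} Suppose that $d\notin Z_o$ or that $k=i+1$. Then there is a distribution $\pi_o$ on $Z_o\cap[d-1]$ with mean $k-1$. Inequality \eqref{eq:res} at $p=r$ reads
\[
\epsilon+\frac{c_1(r)}{s_r-1}\leq0,
\]
which is impossible.

\medskip
From now on $d\in Z_o$ and $i\leq k-2$. In particular $d\geq3$. Put
\[
N=d-1-i\geq1,\qquad z=c_{d-1}(o).
\]
For $i\leq\mu\leq d-1$, let $\tau_\mu$ be the distribution on $\{i,d-1\}$ with mean $\mu$. It gives weight $(\mu-i)/N$ to $d-1$. So when $p\neq o$, the choice $\pi_o=\tau_\mu$ contributes $\frac{\mu-i}{N}\cdot\frac{z}{d-1}$ to the right side of \eqref{eq:res}.

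\medskip
\textbf{Case 2.} Suppose that $s_r\leq d-1$. For each $p\neq o$ with $s_p\geq2$, apply \eqref{eq:res} at $p$ with $\pi_o=\tau_{k-1}$. This gives
\[
c_1(p)\leq\frac{s_p-1}{d-1}\cdot\frac{k-1-i}{N}\,z,
\]
which also holds when $s_p=1$. Since $i\geq1$ and $k\leq d$, we have $\frac{k-1-i}{d-1-i}\leq\frac{k-2}{d-2}$. Summing over $p\neq o$ and using \eqref{eq:k}, we find
\[
\sum_{p\neq o}c_1(p)\leq\frac{(2d-1-k)(k-2)}{(d-1)(d-2)}\,z\leq z.
\]
The last step holds because two integers with sum $2d-3$ have product at most $(d-1)(d-2)$. This contradicts \eqref{eq:top} for $q=o$.

\medskip
\textbf{Case 3.} Suppose that $s_r=d$. Put
\[
z'=c_{d-1}(r),\qquad y=\sum_{p\neq o,r}c_1(p),\qquad\sigma=\sum_{p\neq o,r}(s_p-1)=d-k.
\]
Inequality \eqref{eq:top}, for $q=o$ and for $q=r$, gives
\begin{equation}\label{eq:twotops}
z<y+c_1(r),\qquad z'<y+c_1(o).
\end{equation}

First apply \eqref{eq:res} at $r$, with $\pi_o=\tau_{k-1}$. Since $k-1-i=N-\sigma$, we get $Nc_1(r)\leq(N-\sigma)z$. Together with \eqref{eq:twotops}, this yields
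\begin{equation}\label{eq:z}
\sigma z<Ny.
\end{equation}
In particular $y>0$. Hence $s_p\geq2$ for some $p\neq o,r$, so $\sigma\geq1$ and $k\leq d-1$.

Second, we claim that $(i-1+\sigma)\,c_1(o)\leq(i-1)z'$. This is clear if $i=1$, because then $c_1(o)=0$. If $i\geq2$, apply \eqref{eq:res} at $o$, with $\pi_r$ the point mass at $d-1$ and $\pi_o$ the distribution on $\{i,d\}\subseteq Z_o$ with mean $k$. The excess is $(k-1)+(d-2)+\sigma=2d-3$. The weight of $i$ is $\sigma/(d-i)$, so
\[
\bE_o\left[\frac1{s-1}\right]=\frac1{d-1}+\frac{\sigma}{d-i}\left(\frac1{i-1}-\frac1{d-1}\right)=\frac{i-1+\sigma}{(d-1)(i-1)}.
\]
The right side of \eqref{eq:res} is $z'/(d-1)$, and the claim follows. Together with \eqref{eq:twotops}, it yields
\begin{equation}\label{eq:zprime}
\sigma z'\leq(i-1+\sigma)\,y.
\end{equation}

Third, for each $p\neq o,r$ with $s_p\geq2$, apply \eqref{eq:res} at $p$, with $\pi_r$ the point mass at $d-1$ and $\pi_o=\tau_k$. The excess is again $2d-3$, and we get
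\[
(d-1)\,c_1(p)\leq(s_p-1)\left(z'+\frac{k-i}N\,z\right).
\]
This also holds when $s_p=1$. Summing over $p\neq o,r$, and using \eqref{eq:z}, \eqref{eq:zprime} and $k>i$, we arrive at
\[
(d-1)\,y\leq\sigma z'+\frac{k-i}N\,\sigma z<(i-1+\sigma)\,y+(k-i)\,y=(d-1)\,y.
\]
This contradiction completes the proof.
\end{proof}

Theorem \ref{thm:bound} does not mention the diagonals. We recover them by adding auxiliary points to $\Sigma$.

\begin{corollary}\label{cor:diag}
Let $\ba$ be a profile of length $d\geq2$ on $\Sigma$, and let $b_2,\ldots,b_d\in\bQ$. Suppose that $\ba$ extends to an admissible profile on a set with $2d$ more points, and that each new point $q$ satisfies $a_1(q)=0$ and $a_s(q)\geq b_s$ for $2\leq s\leq d$. Then $\ba$ has a quadratic bound with $b_s\leq w\binom s2$ for all $s$.
\end{corollary}

\begin{proof}
Take the optimal exponents of the extended profile, which form a quadratic bound by Theorem \ref{thm:bound}. At each new point $\alpha_q\geq a_1(q)=0$, so discarding the new points leaves a quadratic bound for $\ba$. By Lemma \ref{lem:contact}, fewer than $2d-2$ points have $1\notin Z_q$. Hence some new point has $\alpha_q=a_1(q)=0$, and at that point $b_s\leq a_s(q)\leq w\binom s2$.
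\end{proof}

\subsection{Generation by boundary divisors}

We can now prove the positive statements of the introduction.

\begin{proof}[Proof of Theorem \ref{thm:main-2}]
Enlarging $\Sigma$ only strengthens the statement, so we may assume $|\Sigma|\geq3$. Choose $2d$ further points $q\in K$ such that $x_1-q$ does not divide $P$. They satisfy $a_1(q)=0$. They also satisfy $a_s(q)\geq b_s$, because $\{x_1=\cdots=x_s=q\}$ lies in the diagonal $\{x_1=\cdots=x_s\}$. By Lemma \ref{lem:poly} and Corollary \ref{cor:diag}, the inequalities \eqref{eq:main} have a rational solution. It is nonnegative, since $w\geq b_2\geq0$ and $\alpha_p\geq a_1(p)\geq0$.
\end{proof}

\begin{example}
By Lemma \ref{lem:dual}, each weighting of excess $2d-2$ gives an inequality for symmetric polynomials. For $d=3$ and any four distinct points, one such inequality is
\[
\frac{a_2(p_1)+a_2(p_2)+a_2(p_3)}2+\frac{a_1(p_4)}2+\frac{a_3(p_4)}6\leq e.
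\]
\end{example}

\begin{corollary}\label{cor:Y}
Let $d\geq2$ and $|\Sigma|\geq3$. Every $S_d$-invariant pseudoeffective class on $Y_{\Sigma,d}$ is a nonnegative combination of the $\Delta_{p,s}$ and the $\Delta_s$.
\end{corollary}

\begin{proof}
For an invariant effective divisor, remove its boundary components and apply Lemma \ref{lem:class}, Theorem \ref{thm:main-2} and Proposition \ref{prop:criterion}. By averaging over $S_d$, an invariant pseudoeffective class is a limit of classes of invariant effective $\bQ$-divisors. A finitely generated cone is closed, so the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main-3}]
Let $d=n-3$ and $|\Sigma|=3$, so that $\Mbar_{0,n}=Y_{\Sigma,d}$. Since the boundary divisors generate the Picard group, an invariant F-nef class can be written as $D(\ba,\bb)$. Let $\Sigma'\subset\bA^1$ be obtained from $\Sigma$ by adding $2d$ points, and pull back along the morphism $Y_{\Sigma',d}\to Y_{\Sigma,d}$ that forgets them. The classes $h$ and $\delta_{p,J}$ pull back to the classes of the same name, while $\delta_J$ pulls back to $\delta_J+\sum_{q\in\Sigma'\smallsetminus\Sigma}\delta_{q,J}$. The pullback is therefore given by $\bb$ and by the extension of $\ba$ with $a_1(q)=0$ and $a_s(q)=b_s$ for $s\geq 2$ at the new points. It is the restriction of an F-nef class on $\Mbar_{0,\Sigma'\sqcup[d]}$, so this extension is admissible by Lemma \ref{lem:fnef}. Now apply Corollary \ref{cor:diag} and Proposition \ref{prop:criterion}.
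\end{proof}

\subsection{Four labeled marks}

It remains to show that three labeled marks is the limit for every $n\geq6$. The divisors we use are not new. For $n=6$ we recover the divisor of Keel and Vermeire \cite{Ver}, and in general they are of the kind studied by Opie \cite{Opie}, following Chen and Coskun \cite{CC}. We include a short direct argument.

\begin{prop}\label{prop:four}
For every $n\geq6$ there is an $S_{n-4}$-invariant effective divisor on $\Mbar_{0,n}$ whose class is not an effective boundary.
\end{prop}

\begin{proof}
Let $d=n-4\geq2$. In the notation of Section \ref{sec:kap}, name the marks of $V$ by their coordinates $t,u,y,x_1,\ldots,x_d$, and let $X=\{x_1,\ldots,x_d\}$. Let $Z$ be the strict transform of the hypersurface
\[
\prod_{i=1}^d(x_i-y)=(t-y)(u-y)^{d-1},
\]
which has degree $d$ and is $S_d$-invariant. Consider the $2d+1$ sets
\[
\{t,y,x_i\}\quad(i\in[d]),\qquad\{u,y\}\cup(X\smallsetminus\{x_i\})\quad(i\in[d]),\qquad\{t,u\}\cup X.
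\]
Each has between $3$ and $n-2$ elements. The multiplicities $\mu_I$ along the corresponding subspaces are at least $1$, $d-1$ and $1$ respectively, so they add up to at least $d^2+1$.

Each pair in $V$ lies in at most $d$ of these sets. Indeed, the pairs $\{t,y\}$, $\{u,y\}$, $\{y,x_i\}$ and $\{u,x_i\}$ lie in exactly $d$ of them. The pairs $\{x_i,x_j\}$, $\{t,x_i\}$ and $\{t,u\}$ lie in $d-1$, $2$ and $1$ of them respectively.

Suppose that $[Z]$ is an effective boundary, and let $w_E\geq0$ be the coefficient of $\delta_E$ for each pair $E\subset V$. Comparing with \eqref{eq:kap} in Kapranov's basis gives $\sum_Ew_E=d$ and $\mu_I\leq\sum_{E\subset I}w_E$ for every $I$. Summing over our $2d+1$ sets, we obtain $d^2+1\leq d\sum_Ew_E=d^2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main-1}]
Pullback identifies the effective cone of $\Mbar_{0,n}/S_{n-m}$ with the cone of $S_{n-m}$-invariant effective classes on $\Mbar_{0,n}$. If an invariant class is an effective boundary, then averaging gives an invariant boundary expression, which descends to the quotient. So we must decide whether every invariant effective class is an effective boundary.

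If $m\leq3$, such a class is $S_{n-3}$-invariant, and Corollary \ref{cor:Y} applies with $|\Sigma|=3$. If $m\geq4$, the divisor of Proposition \ref{prop:four} is $S_{n-m}$-invariant and its class is not an effective boundary.
\end{proof}

\end{document}
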